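\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}\newcommand{\bh}{\mathbf h}\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}\newcommand{\bI}{\mathbf I}\newcommand{\bS}{\mathbf S}
\newcommand{\bD}{\mathbf D}\newcommand{\bV}{\mathbf V}
\newcommand{\BR}{\mathbb R}\newcommand{\BE}{\mathbb E}\newcommand{\BH}{\mathbb H}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}\newcommand{\CI}{\mathcal I}\newcommand{\CR}{\mathcal R}
\newcommand{\CX}{\mathcal X}\newcommand{\CY}{\mathcal Y}\newcommand{\fs}{\mathfrak s}
\newcommand{\pd}{\partial}\newcommand{\ep}{\varepsilon}
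\newcommand{\J}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\DV}{Div}
\DeclareMathOperator{\Lip}{Lip}\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\bf A short proof of global wellposedness for compressible viscous flow with free surface in a 3D exterior domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shibata and Zhang constructed small global solutions, in the maximal $L_p$-$L_q$ regularity class, of the barotropic Navier-Stokes equations with free surface in an exterior domain. We give a shorter proof. The data of the linearized problem are cut into pieces of bounded duration. Each piece is estimated by finite time maximal regularity and then evolves under the semigroup. With the pressure as unknown, one contraction gives the solution. We also prove the required decay of the semigroup, which the original proof takes from a separate paper, whenever the bulk viscosity is nonnegative. For negative bulk viscosity we show that the theorem is false in some domains, and that our argument covers every domain in which it is true.
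\vskip1pc\noindent
MSC 2020: Primary 35Q30; Secondary 76N10.
\vskip0.5pc\noindent
Keywords: compressible viscous fluid, free boundary, exterior domain, maximal regularity, local energy decay.
\end{abstract}

\section{Introduction}
\subsection{Model}
Consider a viscous barotropic fluid without surface tension which fills a moving exterior domain $\Omega_t\subset\BR^3$, that is, a connected open set with compact complement. Its density $\rho_e+\rho$ and velocity $\bv$ obey
\begin{equation}\label{eq:Euler}
\left\{\begin{aligned}
&\pd_t\rho+\dv((\rho_e+\rho)\bv)=0&&\text{in }\Omega_t,\\
&(\rho_e+\rho)(\pd_t\bv+\bv\cdot\nabla\bv)=\DV(\bS(\bv)-P(\rho_e+\rho)\bI)&&\text{in }\Omega_t,\\
&(\bS(\bv)-P(\rho_e+\rho)\bI)\bn_t=-P(\rho_e)\bn_t&&\text{on }\pd\Omega_t.
\end{aligned}\right.
\end{equation}
The boundary, with outer normal $\bn_t$, moves with the fluid, and the initial state is $(\rho_0,\bv_0,\Omega)$. Here $\rho_e>0$ is a constant, $P$ is smooth with $P'(\rho_e)>0$, and
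\[
\bS(\bv)=\mu\bD(\bv)+(\nu-\mu)\dv\bv\,\bI,\qquad \bD(\bv)=\nabla\bv+(\nabla\bv)^\top,\qquad\mu,\nu>0,
\]
where $(\nabla\bv)_{ij}=\pd_iv_j$. If $\bD^0$ denotes the trace-free part of $\bD$, then
\begin{equation}\label{eq:diss}
\bS(\bv):\nabla\bar\bv=\tfrac\mu2|\bD^0(\bv)|^2+(\nu-\tfrac\mu3)|\dv\bv|^2 .
\end{equation}
Thus $\nu-\mu/3$ is the bulk viscosity.

Small global solutions in $\BR^3$, and in exterior domains with the no-slip condition, go back to Matsumura and Nishida \cite{MN80,MN83}. The corresponding linear decay was studied by Kobayashi and Shibata \cite{KS99,KS02}. For free surfaces enclosing a bounded domain, see \cite{SV,Za}. Enomoto, von Below and Shibata \cite{EvBS} proved maximal regularity and local solvability for \eqref{eq:Euler} in general domains. Shibata and Zhang \cite{SZ} then obtained global solutions in exterior domains, by combining \cite{EvBS} with their decay estimates \cite{SZd}. They use the method of time-shifted equations, which also appears in \cite{Shi} and \cite{OS}. We know of no other proof of their theorem.

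\subsection{Lagrangian coordinates and main result}
Let $x=y+\int_0^t\bu(y,s)\,ds$ be the Lagrangian map, and put
\[
\bk=\int_0^t\nabla\bu\,ds,\qquad \bV=(\bI+\bk)^{-1}-\bI .
\]
Replacing $\nabla$ by $(\bI+\bV)\nabla$ in $\dv$, $\DV$, $\bS$ defines $\dv_\bu$, $\DV_\bu$, $\bS_\bu$. With $\bn$ the outer normal of $\Gamma=\pd\Omega$, the problem becomes
\begin{equation}\label{eq:L}
\left\{\begin{aligned}
&\pd_t\eta+(\rho_e+\eta)\dv_\bu\bu=0&&\text{in }\Omega,\\
&(\rho_e+\eta)\pd_t\bu=\DV_\bu(\bS_\bu(\bu)-P(\rho_e+\eta)\bI)&&\text{in }\Omega,\\
&\big(\bS_\bu(\bu)-(P(\rho_e+\eta)-P(\rho_e))\bI\big)(\bI+\bV)\bn=0&&\text{on }\Gamma,\\
&(\eta,\bu)|_{t=0}=(\rho_0,\bv_0).
\end{aligned}\right.
\end{equation}
Throughout, $2<p<\infty$, $2<q_1<3<q_2<\infty$, and
\begin{equation}\label{eq:exp}
\frac1{q_1}=\frac13+\frac1{q_2},\qquad bp'>1,\qquad \frac3{2q_1}\le b<\frac3{2q_1}+\frac12-\frac1p .
\end{equation}
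We abbreviate
\[
r=\frac{q_1}2,\qquad a=\frac3{2q_1}+\frac12\in\Big(1,\frac54\Big).
\]
The data and the solution are measured by
\begin{align*}
\CI_0={}&\sum_{q=q_1,q_2}\big(\|\rho_0\|_{H^1_q}+\|\bv_0\|_{B^{2-2/p}_{q,p}}\big)+\|(\rho_0,\bv_0)\|_{L_r},\\
\CE_T(\eta,\bu)={}&\|\J t^{3/(2q_1)}(\eta,\bu)\|_{L_\infty(0,T;L_{q_1})}+\|\J t^b(\eta,\bu)\|_{L_\infty(0,T;L_{q_2})}\\
&+\|\J t^b(\nabla\eta,\nabla\bu,\nabla^2\bu)\|_{L_p(0,T;L_{q_1})}+\|\J t^b(\eta,\bu)\|_{L_p(0,T;H^1_{q_2}\times H^2_{q_2})}\\
&+\sum_{q=q_1,q_2}\|\J t^b\pd_t(\eta,\bu)\|_{L_p(0,T;H^1_q\times L_q)} .
\end{align*}

\begin{thm}\label{thm:main}
Let $\Omega$ be a $C^3$ exterior domain in $\BR^3$. Assume that $\nu\ge\mu/3$ or, more generally, that the linear decay estimate \eqref{D} of Section \ref{sec:lin} holds in $\Omega$. There are $\ep_0,M>0$ with the following property. If $\CI_0\le\ep\le\ep_0$ and
\begin{equation}\label{eq:comp}
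(\bS(\bv_0)-P(\rho_e+\rho_0)\bI)\bn=-P(\rho_e)\bn\quad\text{on }\Gamma,
\end{equation}
then \eqref{eq:L} has exactly one global solution such that
\[
\eta\in H^1_p(0,T;L_q),\qquad \bu\in H^1_p(0,T;L_q)\cap L_p(0,T;H^2_q)
\]
for $q=q_1,q_2$ and all $T<\infty$. It satisfies $\CE_T(\eta,\bu)\le M\ep$ for all $T$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $0<\nu<\mu/3$.
\begin{enumerate}
\item[(i)] If the conclusion of Theorem \ref{thm:main} holds in a $C^3$ exterior domain, then \eqref{D} holds there.
\item[(ii)] There is a smooth exterior domain in which \eqref{D}, and hence that conclusion, fails.
\end{enumerate}
\end{thm}

\begin{Rmk}
\begin{enumerate}
\item Theorem \ref{thm:main} is \cite[Theorem 1.1]{SZ}. We have included the $H^2_{q_2}$ norm of $\bu$ in $\CE_T$, as the proof in \cite{SZ} does. Our proof gives more, namely the rate $t^{-a}$ on each unit time interval in place of the weighted $L_p$ norms.
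\item In \cite{SZ} the theorem is stated for all $\mu,\nu>0$, and the decay estimates are quoted in that range. By Theorem \ref{thm:sharp}(ii), a restriction is needed. By Theorem \ref{thm:sharp}(i), Theorem \ref{thm:main} covers every triple $(\Omega,\mu,\nu)$ for which the statement is true.
\item Condition \eqref{eq:comp} has its usual meaning. It is an identity of traces if $2/p+1/q_2<1$, and it is void if $2/p+1/q_2>1$. In the borderline case the trace is undefined. The condition then means that $(P(\rho_e+\rho_0)-P(\rho_e),\bv_0)$ lies in the trace space $E_{q_2}$ of Section \ref{sec:lin}, whose norm is added to $\CI_0$.
\end{enumerate}
\end{Rmk}

\subsection{Reformulation of \eqref{eq:L} and main idea}
We change the units of density and time so that $\rho_e=P'(\rho_e)=1$. This affects neither $\Omega$ nor $\nu/\mu$. We take the pressure
\[
\theta=P(1+\eta)-P(1)
\]
as unknown. Near zero, $\eta=\psi(\theta)$ with $\psi$ smooth and $\psi(0)=0$. For $U=(\theta,\bu)$ let
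\[
\CA U=\big(-\dv\bu,\ \DV(\bS(\bu)-\theta\bI)\big),\qquad \CB U=(\bS(\bu)-\theta\bI)\bn|_\Gamma .
\]
For small solutions, \eqref{eq:L} is equivalent to
\begin{equation}\label{eq:lin}
\pd_tU-\CA U=F,\qquad \CB U=\bh,\qquad U(0)=U_0,
\end{equation}
where $U_0=(P(1+\rho_0)-P(1),\bv_0)$, $F=(f,\bg)$, and
\begin{equation}\label{eq:N}
\begin{aligned}
f&=\dv\bu-c(\theta)\dv_\bu\bu,\\
\bg&=-\psi(\theta)\pd_t\bu+\DV\Sigma+(\DV_\bu-\DV)(\bS(\bu)+\Sigma-\theta\bI),\\
\bh&=-\Sigma\bn-(\bS(\bu)+\Sigma-\theta\bI)\bV\bn .
\end{aligned}
\end{equation}
Here $\Sigma=\bS_\bu(\bu)-\bS(\bu)$ and $c=(1+\psi)P'(1+\psi)$, so $c(0)=1$. This choice of unknown has two benefits: \eqref{eq:comp} becomes the linear condition $\CB U_0=0$, and every term of $\bh$ has a factor that vanishes at $t=0$.

In \cite{SZ} the solution is split among two time-shifted systems and a compensating system. That scheme needs weighted maximal regularity on the whole time axis, a correction of the initial data, a three-part estimate of a Duhamel integral, a local existence theorem and a continuation argument. We use none of these. We multiply $(F,\bh)$ by a partition of unity in time. While a piece acts, finite time maximal regularity controls its solution. Afterwards that solution is an orbit of the semigroup, and it decays. Adding the pieces is a convolution of two sequences of size $\J j^{-a}$, which is harmless since $a>1$.

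Sections \ref{sec:lin} and \ref{sec:nl} carry this out. They form a complete proof from the two results that \cite{SZ} imports, namely \cite{EvBS} and \cite{SZd}. Section \ref{sec:decay} removes the need for \cite{SZd}, and Section \ref{sec:neg} proves Theorem \ref{thm:sharp}.

The exponents, and the idea of estimating quadratic terms in $L_{q_1/2}$, come from \cite{SZ}. Working on successive time intervals of fixed length is an old device, see e.g.\ \cite{Za}. In Section \ref{sec:decay}, the passage from local to global decay is the cut-off method of \cite{Iw,KS99}, also followed in \cite{SZd}. The continuation of the resolvent uses an identity of Vodev \cite{Vo}; compare \cite{Sha}.

\subsection{Notation}
We write $\J t=(1+t^2)^{1/2}$, $\|\cdot\|_q=\|\cdot\|_{L_q}$, $H^{m,n}_q=H^m_q\times(H^n_q)^3$, $X_q=H^{1,0}_q$, and
\[
\BE_q(I)=H^1_p(I;X_q)\cap L_p(I;H^{1,2}_q),\qquad \BH_q=H^{1/2}_p(\BR;L_q)\cap L_p(\BR;H^1_q).
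\]
The spatial domain is $\Omega$ unless we say otherwise. We set $B_R=\{|x|<R\}$ and $\Omega_R=\Omega\cap B_R$. The normal $\bn$ is extended to a $C^2$ field with compact support. We fix $\omega\in C^\infty(\BR^3)$ with $\omega=0$ near $\BR^3\setminus\Omega$ and $\omega=1$ for large $|x|$. The symbol $\lesssim$ hides a constant independent of the functions and times involved.

\section{Linear theory on unit time intervals}\label{sec:lin}
This section applies to $\Omega$ and also to $\BR^3$, where $\CB$ and $\bh$ are dropped. Any $\mu,\nu>0$ are allowed.

\subsection{Finite time estimates}
\begin{thm}[\cite{EvBS}]\label{thm:MR}
Let $1<q<\infty$. The restriction $A$ of $\CA$ to $D_q=\{U\in H^{1,2}_q:\CB U=0\}$ generates an analytic $C_0$ semigroup on $X_q$. If $F\in L_p(\BR;X_q)$ and $\bh\in\BH_q$ vanish for $t\notin[0,2]$, then \eqref{eq:lin} with $U_0=0$ has a unique solution in $\BE_q(0,T)$ for each $T<\infty$, and
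\[
\|U\|_{\BE_q(0,T)}\le C_T\big(\|F\|_{L_p(\BR;X_q)}+\|\bh\|_{\BH_q}\big).
\]
\end{thm}

The norms in \cite{EvBS} carry a weight $e^{-\gamma t}$, which plays no role for such data. We record three standard supplements.

First, the solution, and hence the semigroup, does not depend on $q$. Indeed, let $0<1/s-1/q\le1/3$, and let $\chi\in C_0^\infty(\BR^3)$ equal $1$ near $0$. For $U\in\BE_q(0,T)$, H\"older's inequality gives $[\CA,\chi(\cdot/R)]U\to0$ in $L_p(0,T;X_s)$ as $R\to\infty$. So if the data are also admissible for $s$, then $\chi(\cdot/R)U$ converges to the solution in $\BE_s(0,T)$. Any other pair of exponents is reached in finitely many such steps.

Second, for $E_q=(X_q,D_q)_{1-1/p,p}$ the trace method gives
\begin{equation}\label{eq:trace}
\|U_0\|_{E_q}\simeq\|e^{tA}U_0\|_{\BE_q(0,1)} .
\end{equation}

Third, put $\CD=L_r\cap E_{q_1}\cap E_{q_2}$. Then the data of Theorem \ref{thm:main} satisfy
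\begin{equation}\label{eq:data}
\|U_0\|_\CD\lesssim\CI_0 .
\end{equation}
To see this, choose a bounded operator $L:H^1_q\to(H^2_q)^3$ with $\bS(L\theta)\bn=\theta\bn$ on $\Gamma$. The automorphism $(\theta,\bu)\mapsto(\theta,\bu-L\theta)$ of $X_q$ maps $D_q$ onto $H^1_q\times\{\bu\in H^2_q:\bS(\bu)\bn=0\}$. Interpolation with boundary conditions \cite{Gr,Gu} therefore identifies $E_q$ with $H^1_q\times B^{2-2/p}_{q,p}$ if $2/p+1/q>1$, and with its subspace $\{\CB U=0\}$ if $2/p+1/q<1$. This bounds $U_0$ in $E_{q_2}$. For $q_1$, write $U_0=(1-\omega)U_0+\omega U_0$. By interpolation, $1-\omega$ maps $E_{q_2}$ to $E_{q_1}$, and $\omega$ maps $H^1_{q_1}\times B^{2-2/p}_{q_1,p}$ to $E_{q_1}$.

\subsection{Summation over time}
For integers $j\ge0$ let $I_j=(j,j+1)$, and set
\begin{align*}
[U]_j&=\|U\|_{\BE_{q_2}(I_j)}+\|\pd_tU\|_{L_p(I_j;X_{q_1})}+\|(\nabla\theta,\nabla\bu,\nabla^2\bu)\|_{L_p(I_j;L_{q_1})},\\
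\|U\|_\CX&=\sup_{t\ge0}\J t^{a-1/2}\|U(t)\|_{q_1}+\sup_{j\ge0}\J j^a[U]_j .
\end{align*}
Let $\CX$ be the Banach space of functions that lie in $\BE_{q_1}(0,T)\cap\BE_{q_2}(0,T)$ for all $T$ and have finite norm. The decay estimate in Theorem \ref{thm:main} is
\begin{equation}\label{D}
\|e^{tA}U_0\|_\CX\le C\|U_0\|_\CD\qquad(U_0\in\CD).\tag{D}
\end{equation}
By \eqref{eq:trace} and the equation $\pd_tU=\CA U$, it holds as soon as $U=e^{tA}U_0$ satisfies, for $t\ge1$,
\begin{equation}\label{eq:pointwise}
t^{-1/2}\|U\|_{q_1}+\|(\nabla\theta,\nabla\bu,\nabla^2\bu)\|_{q_1}+\|U\|_{H^{1,2}_{q_2}}\lesssim t^{-a}\|U_0\|_{L_r\cap X_{q_1}\cap X_{q_2}} .
\end{equation}
For $\Omega$, this is the consequence of \cite{SZd} that is used in \cite[Section 5]{SZ}.

Let $\phi_j(t)=\max(1-|t-j|,0)$, so that $\sum_{j\ge0}\phi_j=1$ on $[0,\infty)$. Extend $F$ and $\bh$ by zero to $t<0$, and define
\[
\|(F,\bh)\|_\CY=\sup_{j\ge0}\J j^a\sum_{q=r,q_1,q_2}\big(\|\phi_jF\|_{L_p(\BR;X_q)}+\|\phi_j\bh\|_{\BH_q}\big).
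\]

\begin{thm}\label{thm:sum}
Assume \eqref{D}. Then \eqref{eq:lin} has a unique solution in $\CX$ whenever the right side below is finite, and
\[
\|U\|_\CX\lesssim\|U_0\|_\CD+\|(F,\bh)\|_\CY .
\]
\end{thm}

\begin{proof}
Uniqueness follows from Theorem \ref{thm:MR}. By \eqref{D} and linearity, we may take $U_0=0$ and $\|(F,\bh)\|_\CY=1$. Let $W_j$ solve \eqref{eq:lin} with data $(\phi_jF,\phi_j\bh)$ and vanish for $t\le\max(j-1,0)$. After a translation in time, Theorem \ref{thm:MR} gives
\[
\|W_j\|_{\BE_q(j-1,j+2)}\lesssim\J j^{-a}\qquad(q=r,q_1,q_2).
\]
For $t\ge j+1$ the data vanish, so $W_j(t)=e^{(t-j-1)A}W_j(j+1)$. The last bound and \eqref{eq:trace} give $\|W_j(j+1)\|_\CD\lesssim\J j^{-a}$. Using \eqref{D} after time $j+1$, we obtain for all $m$ and $t$
\[
[W_j]_m\lesssim\J j^{-a}\J{m-j}^{-a},\qquad \|W_j(t)\|_{q_1}\lesssim\J j^{-a}\J{t-j}^{1/2-a}.
\]
The locally finite sum $U=\sum_jW_j$ solves \eqref{eq:lin}. For $0\le s\le a$ we have
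\[
\J j^{-a}\J{t-j}^{-s}\lesssim\J t^{-s}\big(\J j^{-a}+\J{t-j}^{-a}\big).
\]
Since $a>1$, summation over $j$ with $s=a$ and with $s=a-1/2$ gives $\|U\|_\CX\lesssim1$.
\end{proof}

\section{The nonlinear problem}\label{sec:nl}
Let $N(U)=(F,\bh)$ be given by \eqref{eq:N}, and let $\CX_\delta$ be the closed ball of radius $\delta$ in $\CX$. Note that $N(0)=0$.

\begin{thm}\label{thm:nl}
For small $\delta$ and $U,U'\in\CX_\delta$,
\[
\|N(U)-N(U')\|_\CY\le C\delta\|U-U'\|_\CX,
\]
with $C$ independent of $\delta$.
\end{thm}

For a map $w:\CX_\delta\to Z$, let $\Lip(w;Z)$ be its Lipschitz constant. All maps below vanish at $U=0$. Hence any bounded product $Z_1\times Z_2\to Z$ satisfies
\begin{equation}\label{eq:rule}
\Lip(w_1w_2;Z)\lesssim\delta\,\Lip(w_1;Z_1)\Lip(w_2;Z_2).
\end{equation}
We write $J_j=(j-1,j+1)\cap\BR_+$.

\subsection{Bound of $f$ and $\bg$}
Let $Y=H^1_{q_1}\cap H^1_{q_2}$, which embeds in $L_\infty$. Since $1/r=2/q_1$, H\"older's inequality gives
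\begin{equation}\label{eq:prod}
\|\alpha w\|_{H^m_q}\lesssim\|\alpha\|_Y\|w\|_{H^m_{q_1}\cap H^m_{q_2}}\qquad(m=0,1;\ q=r,q_1,q_2).
\end{equation}
We have $\|\bk(t)\|_Y\lesssim\sum_j[U]_j$. For $t\in I_j$, the embedding $H^1_p(I_j)\subset L_\infty(I_j)$ gives $\|\theta(t)\|_Y\lesssim\|\theta(t)\|_{q_1}+[U]_j$. Thus $\|(\theta,\bk)\|_{L_\infty(\BR_+;Y)}\lesssim\|U\|_\CX$.

Call $\alpha(\theta,\bk)$ a \emph{coefficient} if $\alpha$ is smooth near $0$ and $\alpha(0)=0$. By the chain rule, every coefficient satisfies
\begin{equation}\label{eq:coef}
\Lip(\alpha;L_\infty(\BR_+;Y))\lesssim1 .
\end{equation}
The entries of $f$ and $\Sigma$ are sums of coefficients times entries of $\nabla\bu$, and $\Lip(\nabla\bu;L_p(J_j;Y))\lesssim\J j^{-a}$. So \eqref{eq:rule}--\eqref{eq:coef} give
\[
\Lip\big((f,\Sigma);L_p(J_j;H^1_q)\big)\lesssim\delta\J j^{-a}\qquad(q=r,q_1,q_2).
\]
Next, $\bg-\DV\Sigma$ is a sum of coefficients times entries $w$ of $\pd_t\bu$, $\nabla^2\bu$, $\nabla\theta$ or $\nabla\Sigma$. Each such $w$ has $\Lip(w;L_p(J_j;L_{q_1}\cap L_{q_2}))\lesssim\J j^{-a}$. Hence
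\[
\Lip\big(\bg;L_p(J_j;L_q)\big)\lesssim\delta\J j^{-a}\qquad(q=r,q_1,q_2).
\]

\subsection{Bound of the boundary term}
Each entry of $\bh$ is a sum of terms $\alpha(\bk)\,w\,n_i$, where $\alpha$ is a coefficient and $w$ is $\theta$ or an entry of $\nabla\bu$. Multiplication by the compactly supported function $n_i$ maps $\BH_{q_2}$ to $\BH_q$ for $q\le q_2$. So it suffices to estimate $\phi_j\alpha(\bk)w$ in $\BH_{q_2}$.

Since $q_2>3$, a function $\beta\in H^1_p(\BR;H^1_{q_2})$ is a bounded multiplier on each of $L_p(\BR;H^1_{q_2})$, $L_p(\BR;L_{q_2})$ and $H^1_p(\BR;L_{q_2})$. Complex interpolation of the last two spaces gives
\begin{equation}\label{eq:mult}
\|\beta w\|_{\BH_{q_2}}\lesssim\|\beta\|_{H^1_p(\BR;H^1_{q_2})}\|w\|_{\BH_{q_2}} .
\end{equation}
Take $\beta=\phi_j\alpha(\bk)$, extended by zero to $t<0$. There is no jump at $t=0$, because $\bk(0)=0$. From $\pd_t\bk=\nabla\bu$ and \eqref{eq:coef} we get $\Lip(\beta;H^1_p(\BR;H^1_{q_2}))\lesssim1$.

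The product $\beta w$ involves only $U|_{J_j}$. Extend this restriction to $\BE_{q_2}(\BR)$ by reflection and cut-off in time, and let $\tilde w$ be the resulting extension of $w$. The mixed derivative embedding
\[
H^1_p(\BR;L_q)\cap L_p(\BR;H^2_q)\subset H^{1/2}_p(\BR;H^1_q)
\]
(see \cite[Chapter 4]{PS}) gives $\Lip(\tilde w;\BH_{q_2})\lesssim\J j^{-a}$. By \eqref{eq:rule} and \eqref{eq:mult}, $\Lip(\phi_j\bh;\BH_q)\lesssim\delta\J j^{-a}$ for $q=r,q_1,q_2$. This proves Theorem \ref{thm:nl}.\qed

\subsection{Proof of Theorem \ref{thm:main} under \eqref{D}}
\emph{Existence.} For $U\in\CX_\delta$, let $\Phi(U)$ solve \eqref{eq:lin} with data $U_0$ and $N(U)$. By \eqref{eq:data} and Theorems \ref{thm:sum} and \ref{thm:nl},
\[
\|\Phi(0)\|_\CX\le C\ep,\qquad\|\Phi(U)-\Phi(U')\|_\CX\le C\delta\|U-U'\|_\CX .
\]
Fix a small $\delta$ with $C\delta\le1/2$, and then $\ep_0$ with $4C\ep_0\le\delta$. Then $\Phi$ has a fixed point $U$, and $\|U\|_\CX\le2C\ep\le\delta/2$.

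Put $\eta=\psi(\theta)$. The pair $(\eta,\bu)$ solves \eqref{eq:L}. The chain rule and \eqref{eq:prod} give $\|(\eta,\bu)\|_\CX\lesssim\ep$. Since $(a-b)p>1$, the series $\sum_j\J j^{(b-a)p}$ converges, and so $\CE_T(\eta,\bu)\lesssim\ep$. Also $\int_0^\infty\|\bu\|_{H^1_\infty}\,dt\lesssim\ep$, so the Lagrangian map is invertible at all times.

\emph{Uniqueness.} Let $(\eta',\bu')$ be another solution in the stated class. Suppose that the two solutions agree up to a largest time $t_0<\infty$. The function $\bk'$ is continuous with values in $Y$, and
\[
1+\eta'=(1+\rho_0)\exp\Big(-\int_0^t\dv_{\bu'}\bu'\,ds\Big).
\]
So, for small $\tau\in(0,1)$, we have $\eta'\in H^1_p(0,t_0+\tau;Y)$, and $\eta'$, $\bk'$ are small in $Y$ on this interval. The corresponding $U'$ therefore solves \eqref{eq:lin}, \eqref{eq:N} there.

Let $d$ be the norm of $U'-U$ in $\BE_{q_1}\cap\BE_{q_2}$ over $(t_0,t_0+\tau)$. Extend $U'-U$ from $(0,t_0+\tau)$ by even reflection at $t_0+\tau$, and by zero after $t_0+2\tau$. The extension $W$ has $\|W\|_\CX\lesssim\J{t_0}^ad$. This tends to $0$ with $\tau$, so $U+W\in\CX_\delta$ for small $\tau$. Since $N$ depends only on the past, $\Phi(U+W)=U'$ on $(0,t_0+\tau)$. The difference $U'-U$ vanishes at $t_0$, so its $L_{q_1}$ norm is controlled by its time derivative. Hence
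\[
\J{t_0}^ad\lesssim\|\Phi(U+W)-\Phi(U)\|_\CX\lesssim\delta\J{t_0}^ad,
\]
with constants independent of $t_0$, $\tau$ and $\delta$. If $\delta$ was fixed small enough, then $d=0$. This contradicts the choice of $t_0$.\qed

\section{Decay of the semigroup}\label{sec:decay}
The following result completes the proof of Theorem \ref{thm:main} without appeal to \cite{SZd}.

\begin{thm}\label{thm:decay}
If $\nu\ge\mu/3$, then \eqref{D} holds in every $C^3$ exterior domain.
\end{thm}

In this section $q=q_2$, and $A_0$ is the generator in $\BR^3$. Fix $\kappa\in C_0^\infty(\BR^3)$ equal to $1$ near $\supp(1-\omega)$, and $R$ with $\supp\kappa\subset B_{R-4}$. The commutator $K=[\CA,\omega]$ maps $H^{1,1}_q$ to $X_q$, and $K=\kappa K\kappa$. Put $\fs(\bu,\bw)=\int_\Omega\bS(\bu):\nabla\bar\bw$. For large $\RE\lambda$ let
\[
\CR(\lambda)=\kappa(\lambda-A)^{-1}\kappa,\qquad\CR_0(\lambda)=\kappa(\lambda-A_0)^{-1}\kappa,
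\]
regarded as operators from $X_q$ to $H^{1,2}_q$.

\subsection{Bound of the resolvent}
Only the next lemma uses the sign of the bulk viscosity.

\begin{lem}\label{lem:res}
If $\nu\ge\mu/3$, then $\CR$ extends holomorphically to $\RE\lambda>0$, and it is bounded on bounded subsets of this half-plane.
\end{lem}

\begin{proof}
Let $\RE\lambda>0$, $|\lambda|\le\Lambda$, $U\in D_2\cap D_q$ and $F=(f,\bg)=(\lambda-A)U$. The constants below may depend on $\Lambda$. Integration by parts gives
\begin{equation}\label{eq:energy}
\RE\lambda\,\|U\|_2^2+\fs(\bu,\bu)=\RE(F,U),
\end{equation}
and $\fs(\bu,\bu)\ge\frac\mu2\|\bD^0(\bu)\|_2^2$ by \eqref{eq:diss}.

\emph{Step 1: ellipticity.} Give $\theta$ and $\bu$ the Douglis-Nirenberg weights $1$ and $2$. The principal part of $\lambda-\CA$ is then $(\lambda\theta+\dv\bu,\,-\DV(\bS(\bu)-\theta\bI))$. Its symbol has determinant $\mu^2(1+(\mu+\nu)\lambda)|\xi|^6$, which does not vanish for $\RE\lambda\ge0$ and $\xi\ne0$.

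To check the complementing condition, take a solution $e^{i\xi'\cdot x'}\hat U(x_3)$ of the principal system in a half-space, decaying in $x_3$ and with zero boundary stress. It satisfies
\[
\int_0^\infty\big(\bS(\bu):\nabla\bar\bu+\bar\lambda|\theta|^2\big)\,dx_3=0 .
\]
For $\RE\lambda\ge0$ this forces $\bD^0(\bu)=0$. The kernel of $\bD^0$ consists of polynomial fields, so $\bu=0$, and then $\theta=0$.

The local estimates of \cite[Section 10]{ADN} therefore hold uniformly for $\lambda$ in the closed half-disc. For $s=2,q$ and every unit ball $B$ they read
\begin{equation}\label{eq:ADN}
\|U\|_{H^{1,2}_s(\Omega\cap B)}\lesssim\|F\|_{X_s(\Omega\cap2B)}+\|U\|_{L_2(\Omega\cap2B)} .
\end{equation}
Sum over a covering of $\Omega$, and use $\|U\|_2\le\|F\|_2/\RE\lambda$. This bounds $U$ in $D_2\cap D_q$ by $F$ in $X_2\cap X_q$, locally uniformly in $\RE\lambda>0$. Since $\lambda-A$ is invertible on $X_2\cap X_q$ for large $\RE\lambda$, it is invertible in the whole half-plane. This gives the extension of $\CR$.

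\emph{Step 2: the uniform bound.} Let $F$ be supported in $\supp\kappa$, and put $m=\|U\|_{L_2(\Omega_R)}$. By \eqref{eq:ADN} it suffices to prove $m\lesssim\|F\|_2$.

The trace-free Korn inequality \cite{Da} gives a field $\mathbf c\in\ker\bD^0$ with $\|\bu-\mathbf c\|_{H^1_2(\Omega_R)}\lesssim\|\bD^0(\bu)\|_2$. Extend $\bu-\mathbf c$ into $\BR^3\setminus\Omega$ and add $\mathbf c$ back. This gives an extension $\tilde\bu\in H^1_2(\BR^3)$ of $\bu$ with $\|\bD^0(\tilde\bu)\|_2\lesssim\|\bD^0(\bu)\|_2$. In $\BR^3$ we have $\|\tilde\bu\|_6\lesssim\|\nabla\tilde\bu\|_2\lesssim\|\bD^0(\tilde\bu)\|_2$, by the Sobolev inequality and Plancherel's theorem. So \eqref{eq:energy} yields
\[
\|\bu\|_{H^1_2(\Omega_R)}^2\lesssim\fs(\bu,\bu)\le\|F\|_2\,m .
\]
Next extend $\theta|_{\Omega_R}$ to $B_R$ by the constant that makes its mean zero. Bogovskii's theorem \cite[Theorem III.3.1]{Ga} gives $\bw\in H^1_2(B_R)$, vanishing on $\pd B_R$, with $\dv\bw=\theta$ in $\Omega_R$ and $\|\bw\|_{H^1_2}\lesssim\|\theta\|_{L_2(\Omega_R)}$. Because $\CB U=0$, a test function need not vanish on $\Gamma$. Testing the momentum equation with $\bw$ gives
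\[
\|\theta\|_{L_2(\Omega_R)}^2=\lambda(\bu,\bw)+\fs(\bu,\bw)-(\bg,\bw).
\]
Hence $m\lesssim\|F\|_2+\|\bu\|_{H^1_2(\Omega_R)}\lesssim\|F\|_2+(\|F\|_2\,m)^{1/2}$, and so $m\lesssim\|F\|_2$.
\end{proof}

\subsection{Local decay}
\begin{lem}\label{lem:led}
If the conclusion of Lemma \ref{lem:res} holds, then
\[
\|\kappa e^{tA}\kappa\|_{X_q\to H^{1,1}_q}\lesssim t^{-1/2}\J t^{-1}\qquad(t>0).
\]
\end{lem}

\begin{proof}
For $t\le1$, this follows from analyticity and $\|\bu\|_{H^1_q}^2\lesssim\|\bu\|_q\|\bu\|_{H^2_q}$. For $t\ge1$ we continue $\CR$ across the imaginary axis.

\emph{Step 1: the free resolvent.} Put $\lambda=z^2$, $m_1=z/\sqrt\mu$ and $m_2=\lambda/\sqrt{1+(\mu+\nu)\lambda}$. Let $G_m$ be convolution with $e^{-m|x|}/(4\pi|x|)$. Taking the divergence of the momentum equation, we find that $(\lambda-A_0)^{-1}(f,\bg)$ is given by
\[
\theta=G_{m_2}\varphi,\qquad\mu\bu=G_{m_1}(\bg+\nu\nabla f)-(1+\nu\lambda)\nabla G_{m_1}G_{m_2}\varphi,
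\]
where
\[
\varphi=\frac{\lambda f-(\mu+\nu)\Delta f-\dv\bg}{1+(\mu+\nu)\lambda}\in H^{-1}_q .
\]
Since $G_{m_1}-G_{m_2}=(m_2^2-m_1^2)G_{m_1}G_{m_2}$, the kernel of $\nabla G_{m_1}G_{m_2}$ is
\[
-\frac x{4\pi|x|}\int_0^1\frac{\ell_s}{m_1+m_2}\,e^{-\ell_s|x|}\,ds,\qquad\ell_s=sm_1+(1-s)m_2 .
\]
In the closed sector $S=\{|\arg z|\le\pi/4\}$, the function $m_1+m_2$ vanishes only at $z=0$. This zero is simple, and $\ell_s$ vanishes there too. Now expand the exponentials in power series. Between cut-offs, $G_m$ gains two derivatives and $\nabla G_{m_1}G_{m_2}$ gains three. For the first term of each series this is the Calder\'on-Zygmund theorem, and for the others it is Young's inequality. Thus $\CR_0(z^2)$ is holomorphic in a neighbourhood of $S$.

\emph{Step 2: Vodev's identity.} Write $R_\lambda=(\lambda-A)^{-1}$ and $R^0_\lambda=(\lambda-A_0)^{-1}$. For large $\RE\lambda$ and $\RE\zeta$, commuting with $\omega$ gives
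\[
R_\lambda\omega=(\omega+R_\lambda K)R^0_\lambda,\qquad\omega R_\zeta=R^0_\zeta(\omega-KR_\zeta).
\]
Insert $1=(1-\omega^2)+\omega^2$ between the factors in $R_\lambda-R_\zeta=(\zeta-\lambda)R_\lambda R_\zeta$. Use these two formulas and the resolvent identity for $A_0$, and multiply by $\kappa$ on both sides. With
\[
Q=(\CR_0(\lambda)-\CR_0(\zeta))(\omega-K\CR(\zeta)),
\]
the result is
\begin{equation}\label{eq:vodev}
\CR(\lambda)\big[I-(\zeta-\lambda)(1-\omega^2)\CR(\zeta)-KQ\big]=\CR(\zeta)+\omega Q .
\end{equation}
By analyticity this holds whenever $\RE\lambda,\RE\zeta>0$.

Let $\zeta=z_0^2$, with $z_0$ interior to $S$ and $|z_0|\le\Lambda$. Then $\CR(\zeta)$ is uniformly bounded. By Step 1, the bracket in \eqref{eq:vodev} is invertible on $X_q$ by a Neumann series for $|z-z_0|<\delta$, where $\delta$ depends only on $\Lambda$. So $\CR(z^2)$ extends holomorphically to these discs. As $S$ is convex, the extensions agree on overlaps. Hence $\CR(z^2)$ is holomorphic in a neighbourhood of $S$, including $z=0$.

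\emph{Step 3: the contour.} For large $|\lambda|$, Theorem \ref{thm:MR} makes $\CR$ holomorphic and bounded in a sector of half-angle greater than $\pi/2$. Together with Step 2, this lets us move the contour in
\[
\kappa e^{tA}\kappa=\frac1{2\pi i}\int e^{\lambda t}\CR(\lambda)\,d\lambda
\]
into $\RE\lambda\le-c$ for some $c>0$, except for the two sides of the slit $[-c,0]$. The jump of $\CR$ across the slit at $-s$ is $O(\sqrt s)$. For $t\ge1$ the integral is therefore $O\big(e^{-ct}+\int_0^ce^{-st}\sqrt s\,ds\big)=O(t^{-3/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:decay}}
We use the classical estimate in $\BR^3$, see \cite{KS02}. For $2\le s<\infty$ and $t\ge1$,
\[
\|\nabla^me^{tA_0}U_0\|_s\lesssim t^{-\frac32(\frac1r-\frac1s)-\frac m2}\big(\|U_0\|_r+\|U_0\|_{X_s}\big),
\]
where $m=0,1$, and $m=2$ is also allowed for the velocity. (At low frequencies the symbol is $O(e^{-c|\xi|^2t})$ and the Hausdorff-Young inequality applies. The high frequency part decays exponentially from $X_s$ to $H^{1,2}_s$.) Since $\frac32(\frac1r-\frac1{q_1})=a-\frac12$ and $\frac32(\frac1r-\frac1{q_2})=a$, this gives \eqref{eq:pointwise}. So \eqref{D} and Theorem \ref{thm:sum} hold in $\BR^3$.

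Let $\|U_0\|_\CD=1$, $U=e^{tA}U_0$ and $V=e^{tA_0}(\omega U_0)$. Since $p>2$, we have $\BE_q(I_j)\subset C(\bar I_j;H^{1,1}_q)$. Thus $\|V(t)\|_{H^{1,1}_q}\lesssim\J t^{-a}$. Duhamel's formula for $U-\omega V$ reads
\[
U(t)=\omega V(t)+e^{tA}(1-\omega^2)U_0+\int_0^te^{(t-s)A}KV(s)\,ds .
\]
Apply Lemma \ref{lem:led} for $t\ge1$, recalling that $1<a<3/2$, and \eqref{eq:trace} for $t\le1$. We obtain
\begin{equation}\label{eq:local}
\|\kappa U(t)\|_{H^{1,1}_q}\lesssim\J t^{-a}.
\end{equation}
Now $\omega U$ solves the problem in $\BR^3$ with source $-KU$. This source has compact support, and its $X_q$ norm is $O(\J t^{-a})$ by \eqref{eq:local}. Theorem \ref{thm:sum} in $\BR^3$ gives $\|\omega U\|_\CX\lesssim1$.

Together with \eqref{eq:local}, this shows $\|U(t)\|_{X_q}\lesssim\J t^{-a}$. By analyticity, $\|U\|_{\BE_q(I_j)}\lesssim\|U(j-1)\|_{X_q}\lesssim\J j^{-a}$ for $j\ge1$, and \eqref{eq:trace} covers $j=0$. Since $1-\omega$ has compact support, $\|(1-\omega)U\|_\CX\lesssim1$ as well. This proves \eqref{D}.\qed

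\section{Negative bulk viscosity}\label{sec:neg}
This section is not needed for Theorem \ref{thm:main}. We assume $0<\nu<\mu/3$.

\subsection{Proof of Theorem \ref{thm:sharp}(i)}
Fix $U_0=(\theta_0,\bv_0)\in\CD$. For small $\ep$, let $U^\ep$ be the assumed solution with data $(\psi(\ep\theta_0),\ep\bv_0)$, written in the pressure variable. Then $\CE_T(U^\ep)\lesssim\ep\|U_0\|_\CD$, uniformly in $T$.

Fix $T$, and apply Theorem \ref{thm:nl} to $U^\ep$, cut off in time after $T$. The nonlinear terms are $O(\ep^2)$, so Theorem \ref{thm:MR} gives $U^\ep/\ep\to e^{tA}U_0$ in $\BE_{q_2}(0,T)$. Since $bp'>1$, it follows that
\[
\int_0^\infty\|e^{tA}U_0\|_{H^{1,2}_{q_2}}\,dt\lesssim\|U_0\|_\CD .
\]
For $F\in X_{q_2}$ take $U_0=e^A\kappa F$, so that $\|U_0\|_\CD\lesssim\|F\|_{X_{q_2}}$. We have
\[
(\lambda-A)^{-1}\kappa F=\int_0^1e^{-\lambda t}e^{tA}\kappa F\,dt+e^{-\lambda}\int_0^\infty e^{-\lambda t}e^{tA}U_0\,dt .
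\]
The first term is entire with values in $D_{q_2}$. The second is holomorphic and bounded in $\RE\lambda>0$. So the conclusion of Lemma \ref{lem:res} holds, and the rest of Section \ref{sec:decay} gives \eqref{D}.\qed

\subsection{Proof of Theorem \ref{thm:sharp}(ii)}
For $\lambda>0$ and real $\bv\in H^1_2(\Omega)^3$ put
\[
\mathfrak b_\lambda(\bv)=\lambda\|\bv\|_2^2+\fs(\bv,\bv)+\lambda^{-1}\|\dv\bv\|_2^2 .
\]

\emph{The domain.} For $\bv(x)=x$ the integrand of $\mathfrak b_\lambda$ is $\lambda|x|^2+9(\nu-\mu/3+1/\lambda)$. Choose $\lambda$ large, and then $d>0$ small, so that it is negative on $\bar B_{2d}$. Take $\chi\in C_0^\infty(B_{3d})$ equal to $1$ on $B_{2d}$. Let $\Omega\supset B_d$ be a smooth exterior domain that meets $B_{3d}\setminus B_{2d}$ only in a thin channel. If the channel has small enough volume, then $\mathfrak b_\lambda(\chi x)<0$.

\emph{A G\aa rding inequality.} In a half-space, take the tangential Fourier transform, and for each frequency rotate so that $\xi'=(|\xi'|,0)$. Then $\hat D_{22}=0$, and so $|\widehat{\dv\bv}|^2=\frac14|\hat D_{11}+\hat D_{33}|^2\le\frac12|\hat\bD|^2$. Hence $\fs(\bv,\bv)\ge\frac\nu2\|\bD(\bv)\|_2^2$ in a half-space, and likewise in $\BR^3$. Korn's inequality and a partition of unity now give, for $R$ large,
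\begin{equation}\label{eq:garding}
\fs(\bv,\bv)\ge c\|\nabla\bv\|_2^2-C\|\bv\|_{L_2(\Omega_R)}^2\qquad(\bv\in H^1_2(\Omega)^3).
\end{equation}

\emph{An unstable mode.} Let $\lambda_*$ be the supremum of those $\lambda$ for which $\mathfrak b_\lambda$ takes a negative value. It is finite by \eqref{eq:garding}. The form $\mathfrak b_{\lambda_*}$ is nonnegative. It is not coercive on $H^1_2$, because coercivity is an open condition in $\lambda$. So there are $\bv_j$ with $\|\bv_j\|_{H^1_2}=1$ and $\mathfrak b_{\lambda_*}(\bv_j)\to0$. By \eqref{eq:garding} and Rellich's theorem, a subsequence has a weak limit $\bv\ne0$. By lower semicontinuity, $\mathfrak b_{\lambda_*}(\bv)=0$. With $\sigma=-\dv\bv/\lambda_*$, the minimizer $\bv$ satisfies
\begin{equation}\label{eq:mode}
\lambda_*(\bw,\bv)+\fs(\bw,\bv)-(\dv\bw,\sigma)=0\qquad(\bw\in H^1_2(\Omega)^3).
\end{equation}

Choose $\bw_0\in C_0^\infty(\Omega)^3$ with $(\bw_0,\bv)\ne0$, and let $U=(\theta,\bu)=e^{tA}(0,\bw_0)$. By \eqref{eq:mode}, the function $y(t)=(\bu,\bv)-(\theta,\sigma)$ satisfies $y'=\lambda_*y$, and $y(0)\ne0$. So $\|U(t)\|_2$ grows at least exponentially.

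If \eqref{D} held, then $\|\bu(t)\|_{L_2(\Omega_R)}$ would be bounded. By \eqref{eq:garding} we would have $\frac d{dt}\|U\|_2^2=-2\fs(\bu,\bu)\le C$, which is a contradiction.\qed

\end{document}
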